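\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\medp}{\textsc{Max EDP}}

\title{Maximum Edge-Disjoint Paths in\\ Directed Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multicommodity flow relaxation of the maximum edge-disjoint paths problem in directed graphs. Its integrality gap is polynomial in general, even when constant congestion is allowed. In undirected graphs of bounded treewidth the gap is constant, but the proofs reverse flow paths and do not apply to digraphs.

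We show that digraphs of bounded treewidth have a constant gap with constant congestion. In fact almost nothing needs to be lost. If the underlying graph has treewidth $w$, then a $1-\eps$ fraction of the value of any fractional solution can be routed integrally, in deterministic polynomial time, while the load of each arc grows by an additive $O(w^3\log^2(w/\eps))$. Hence, if all capacities are at least $\mu$, the integrality gap is $1+O(w^3\log^2(w\mu)/\mu)$ with no congestion. To our knowledge this consequence is new for undirected graphs as well. It extends a theorem for trees, and its dependence on $\mu$ is optimal up to the logarithmic factors. We also show that the additive term has to grow as $\eps$ decreases, and that with profits and no congestion the gap is $\Omega(\log\log n)$ in acyclic digraphs of treewidth at most $5$.
\end{abstract}

\section{Introduction}

An instance of the \emph{maximum edge-disjoint paths} problem (\medp) consists of a digraph $G=(V,A)$ on $n$ nodes, positive integer capacities $c(a)$, and a list of \emph{demands} $(s_i,t_i)$ with $s_i\ne t_i$. A \emph{routing} selects some of the demands and a directed $s_it_i$-path for each of them. The \emph{load} of an arc is the number of these paths that use it. We seek a largest routing with load at most $c(a)$ on every arc $a$. A routing has \emph{congestion} $\beta$ if its loads are at most $\beta c(a)$. Let $\cP_i$ be the set of simple directed $s_it_i$-paths. The standard relaxation is
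\begin{equation}\label{eq:lp}
\begin{array}{lll}
\max & \sum_i\sum_{P\in\cP_i}x_P & \\[2pt]
\text{subject to} & \sum_{P\in\cP_i}x_P\le 1 & \text{for every demand } i,\\[2pt]
 & x(a):=\sum_{P\ni a}x_P\le c(a) & \text{for every arc } a,\\[2pt]
 & x\ge 0. &
\end{array}
\end{equation}

Direction makes the problem very hard. It is NP-hard to approximate within $|A|^{1/2-\eps}$ \cite{GKRSY}, and with constant congestion $\beta$ the integrality gap of \eqref{eq:lp} is still $n^{\Omega(1/\beta)}$ \cite{CGKT}. Randomized rounding \cite{RT} recovers almost all of the fractional value, but only when the capacities are at least logarithmic in $n$.

On trees, capacities need not grow with $n$. The gap is constant \cite{GVY,CMS}, and K\"onemann, Parekh and Pritchard \cite{KPP} proved that it is $1+O(1/\mu)$ when all capacities are at least $\mu$. Their result holds for capacities on edges, arcs or nodes. For \emph{undirected} graphs of treewidth $w$, the bound $O(w\log w\log n)$ of Chekuri, Khanna and Shepherd \cite{CKS} was improved to $2^{O(w)}$ by Chekuri, Naves and Shepherd \cite{CNS}, and then to $O(w^3)$ by Ene, Mnich, Pilipczuk and Risteski \cite{EMPR}. None of these three bounds requires congestion.

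This leaves two questions. Do \emph{directed} graphs of bounded treewidth have a constant gap with constant congestion? And in graphs of bounded treewidth, directed or not, does the gap tend to $1$ as the capacities grow, at a rate independent of $n$? One rounding theorem answers both in the affirmative. Throughout, the treewidth of a digraph is that of its underlying undirected graph.

\begin{theorem}\label{thm:main}
Let $G$ be a digraph of treewidth at most $w$, let $x$ be a solution to \eqref{eq:lp} of value $Z$, and let $0<\eps\le 1/2$. There is a routing of at least $(1-\eps)Z$ demands in which every arc $a$ has load at most
\[
x(a)+O\big(w^3\log^2(w/\eps)\big).
\]
Given a tree decomposition of width $w$, such a routing can be found in deterministic polynomial time.
\end{theorem}

For fixed $w$ and $\eps$ this is a $(1-\eps)$-approximation with constant congestion. When capacities are large, the additive term can be absorbed by scaling.

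\begin{corollary}\label{cor:large}
If moreover all capacities are at least $\mu\ge2$, then one can route at least
\[
\Big(1-O\Big(\frac{w^3\log^2(w\mu)}{\mu}\Big)\Big)Z
\]
demands without exceeding any capacity. The same holds in undirected graphs, and with capacities on nodes.
\end{corollary}

A relative loss of $\Omega(1/\mu)$ cannot be avoided. Take a directed triangle with odd capacity $\mu$, and $\mu$ demands along each of its three paths of length two. The fractional value is $3\mu/2$, which is not an integer.

If we give up a factor that depends on $w$, the congestion becomes linear in the treewidth.

\begin{theorem}\label{thm:linear}
In the setting of Theorem~\ref{thm:main}, one can find a routing of $\Omega(Z/w^4)$ demands in which every arc $a$ has load at most $x(a)+6w+7$.
\end{theorem}

Our last result shows that neither the dependence on $\eps$ nor the restriction to the cardinality objective can simply be dropped. In the \emph{weighted} problem each demand has a profit, and the total profit is to be maximized.

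\begin{theorem}\label{thm:lower}
The following hold already for acyclic digraphs of treewidth at most $5$.
\begin{enumerate}
\item[(a)] The additive term in Theorem~\ref{thm:main} must be $\Omega(\log(1/\eps)/\log\log(1/\eps))$.
\item[(b)] In the weighted problem, keeping a $1-\eps$ fraction of the fractional profit requires an additive term $\Omega(1/\eps)$.
\item[(c)] With no congestion, the weighted problem has integrality gap $\Omega(\log\log n)$.
\end{enumerate}
\end{theorem}

Part (c) contrasts with the constant weighted gaps for trees \cite{CMS} and for undirected outerplanar graphs \cite{NSX}. We do not determine whether the unweighted gap for digraphs is constant with no congestion and arbitrary capacities; see Section~\ref{sec:open}.

\paragraph{Technical ideas and related work:}
The undirected algorithms \cite{CNS,EMPR} discard some flow until the remaining terminals can be sent to a small separator. In \cite{CNS}, the part of the graph behind such a separator is also replaced by a small network on the separator. We too discard flow and describe subgraphs by the traffic between their boundary nodes. However, the tools of those papers, such as clustering along a spanning tree and splitting off, are not available in general digraphs.

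We decompose the graph recursively along small separators. The decomposition is balanced with respect to the flow that starts or ends in a part, not the number of its nodes. Flow that merely crosses a part belongs to one of $O(w^2)$ types, according to where it enters and leaves. Paths of the same type are interchangeable, so only their number matters. Rounding these numbers creates errors at every level, and errors from different levels can pile up on one arc.

To prevent this, when a part of mass $M$ is split, we delete every type that carries less than $\sqrt M$ flow through one of its subparts. The deletions sum to a small fraction of $Z$, as in the separator-based approximation schemes of Lipton and Tarjan \cite{LT}. Every surviving type is so large that an error of $M^{1/4}$ is a small \emph{relative} error, and these relative errors form a geometric series. Additive errors arise only in the bottom $O(\log(w/\eps))$ levels. The rounding itself uses the method of Beck and Fiala \cite{BF} and Karp et al.\ \cite{KLRTVV}, together with the integrality of single-source flows.

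Few positive results are known for digraphs. In two-terminal series-parallel digraphs all demands can be routed with additive error less than $1$ \cite{MSW}. By the example behind Theorem~\ref{thm:lower}(a), no constant error suffices to route all demands at treewidth $4$. For planar digraphs with symmetric demands there is a polylogarithmic approximation with constant congestion \cite{CEP}. Our demands are arbitrary.

\section{Preliminaries}

We assume $w\ge1$ and write
\[
b:=6w+6,\qquad q:=2w+3 .
\]
A fractional solution $x$ is given as a list of its \emph{flow paths}, the paths with $x_P>0$. An optimal solution with polynomially many flow paths can be computed in polynomial time. The \emph{mass} $m(v)$ of a node $v$ is the total flow on the paths that start or end at $v$. Thus $m(V)=2Z$.

We use treewidth only through the following standard fact \cite{RS}.

\begin{prop}\label{prop:sep}
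Let $G$ have a tree decomposition of width $w$. For any nonnegative node weights, one can find in polynomial time a partition $V=X\cup V_1\cup V_2$ such that $|X|\le w+1$, no arc joins $V_1$ and $V_2$ in either direction, and each of $V_1,V_2$ has at most $2/3$ of the total weight.
\end{prop}

A \emph{cell} $C$ consists of an arc set $A_C$ and two disjoint node sets, the \emph{interior} $U_C$ and the \emph{boundary} $S_C$. We require that
\begin{itemize}
\item both ends of every arc of $A_C$ lie in $U_C\cup S_C$, and
\item every arc of $G$ with an end in $U_C$ belongs to $A_C$.
\end{itemize}
The mass of the cell is $M_C:=m(U_C)$.

Let $P$ be a simple path. A \emph{$C$-piece} of $P$ is a maximal subpath that has at least one arc, has all its arcs in $A_C$, and has all its internal nodes in $U_C$. The $C$-pieces partition the arcs of $P$ that lie in $A_C$. By maximality, each end of a piece is either in $S_C$ or is an end of $P$ lying in $U_C$.

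A piece is a \emph{through piece} if both of its ends are in $S_C$, and a \emph{terminal piece} otherwise. The \emph{type} of a through piece is the ordered pair formed by its first and last nodes. Since $P$ is simple, it has at most one through $C$-piece of each type.

\section{Technical Ingredients}

\subsection{A hierarchy of cells}

\begin{lemma}\label{lem:hier}
One can construct in polynomial time a rooted tree of cells, with root $(A,V,\emptyset)$, that has the following properties.
\begin{enumerate}
\item[(i)] A cell $C$ is a leaf if and only if $M_C\le1$.
\item[(ii)] Every other cell $C$ has four children. Their arc sets partition $A_C$, their interiors are disjoint subsets of $U_C$, and each has mass at most $\frac23M_C$.
\item[(iii)] If $C$ is not a leaf, at most $2w+2$ nodes of $U_C$ lie in the interior of no child.
\item[(iv)] Every boundary has at most $b$ nodes.
\end{enumerate}
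\end{lemma}

\begin{proof}
Let $C$ be a cell with $M_C>1$ and $|S_C|\le b$. Apply Proposition~\ref{prop:sep} twice. Obtain $(X,V_1,V_2)$ for the weights $m$ restricted to $U_C$, and $(X',V_1',V_2')$ for the indicator function of $S_C$. For $j,k\in\{1,2\}$, the child $(j,k)$ has
\[
\text{interior }\ U_C\cap V_j\cap V_k'
\qquad\text{and boundary }\ X\cup X'\cup(S_C\cap V_k').
\]
For each arc of $A_C$ there is a pair $(j,k)$ such that both its ends lie in $X\cup V_j$ and in $X'\cup V_k'$. Assign the arc to one such pair.

An end of an arc assigned to $(j,k)$ lies in $X\cup X'$ or in $V_j\cap V_k'$. So it is in the boundary or the interior of that child. An arc with an end in the interior of the child $(j,k)$ belongs to $A_C$ and can be assigned to no other pair. Hence the children are cells. Their boundaries have at most $2(w+1)+\frac23b=b$ nodes. Properties (ii) and (iii) are immediate.

The cells whose interior contains a given node $v$ form a chain, along which the masses decrease by a factor of at least $3/2$. So the number of non-leaf cells is
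\[
\sum_v m(v)\sum_{C\text{ non-leaf}:\,v\in U_C}\frac1{M_C}\le 3\,m(V)=6Z ,
\]
and the construction takes polynomial time.
\end{proof}

\begin{lemma}\label{lem:pieces}
Let $C$ be a non-leaf cell. Every $C$-piece of a path $P$ is a concatenation of at most $q$ pieces of $P$ in children of $C$. If it is a through piece, then so are all of these.
\end{lemma}

\begin{proof}
Cut the $C$-piece at those of its internal nodes that lie in the interior of no child. By Lemma~\ref{lem:hier}(iii) this leaves at most $2w+3=q$ subpaths. Two consecutive arcs that meet in the interior of a child both belong to that child. So each subpath lies in one child $D$ and has its internal nodes in $U_D$. It is maximal, because each of its ends is a cut point, a node of $S_C$, or an end of $P$. If the $C$-piece is a through piece, all these ends are cut points or nodes of $S_C$, so none of them is in $U_D$.
\end{proof}

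Let $D$ be a child of $C$. A through $D$-piece is \emph{fresh} if it lies in a terminal $C$-piece, and \emph{inherited} if it lies in a through $C$-piece. A whole path is a terminal piece of the root. Splitting terminal pieces repeatedly by Lemma~\ref{lem:pieces} gives the following fact.
\begin{quote}
$(\ast)$ Every path is the concatenation of its fresh pieces, taken over all cells, and of its terminal pieces in leaf cells.
\end{quote}

\subsection{Rounding with small column sums}

The next lemma is a version of the theorems in \cite{BF,KLRTVV}. We include the short proof.

\begin{lemma}\label{lem:round}
Let a finite set $J$ of options be partitioned into groups, and let $y\in[0,1]^J$ sum to $1$ on each group. Let $g\in\mathbb{R}^J$, and let $B$ be a nonnegative matrix whose columns are indexed by $J$ and have sum at most $1$. One can find in polynomial time a vector $y^*\in\{0,1\}^J$ that selects one option from each group, such that $g\cdot y^*\ge g\cdot y$ and
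\[
(By^*)_r\le(By)_r+2\qquad\text{for every row } r .
\]
\end{lemma}

\begin{proof}
Call an option \emph{floating} if $0<y_j<1$. Call a row \emph{active} if its entries in the floating columns sum to more than $2$. Suppose there are $p>0$ floating options. Then fewer than $p/2$ rows are active. At most $p/2$ groups contain a floating option, since each such group contains at least two.

Hence some nonzero vector supported on the floating options preserves all group sums and all active rows. Move along this vector or its negative, so that $g\cdot y$ does not decrease, until another coordinate becomes integral. Repeat until no option is floating. A row keeps its value while it is active. Afterwards its value changes by at most $2$ in total.
\end{proof}

\subsection{Routing between boundary nodes}

\begin{lemma}\label{lem:flow}
Let $D$ be a cell of the hierarchy. For each type $\tau=(u,v)$, suppose we have a fractional $uv$-flow in $A_D$ of integral value $N(\tau)$. Let $f(a)$ be the sum of these flows on the arc $a$. Then one can find $N(\tau)$ paths from $u$ to $v$ in $A_D$, for every $\tau$, with total load at most $f(a)+b$ on each arc $a$.
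\end{lemma}

\begin{proof}
Fix $u\in S_D$ and add up the flows of the types that start at $u$. The result is a single-source flow $f_u$ with integral supply and demands. By flow integrality there is an integral flow with the same supply and demands that is at most $\lceil f_u(a)\rceil$ on each arc. Decompose it into paths. There are at most $b$ choices of $u$.
\end{proof}

\section{\medp\ in Digraphs of Bounded Treewidth}

We first prove a version of Theorem~\ref{thm:main} with a multiplicative error.

\begin{prop}\label{prop:main}
Let $x$ be a solution to \eqref{eq:lp} of value $Z$, and let $0<\delta\le1/2$. One can find a routing of at least $(1-\delta/4)Z$ demands with load at most $(1+\delta)x(a)+O(w^3\log^2(w/\delta))$ on each arc $a$.
\end{prop}

Build the hierarchy of Lemma~\ref{lem:hier} for $x$. The masses of the cells are fixed from now on. Put
\[
L:=(44q/\delta)^4,\qquad h:=\lceil\log_{3/2}L\rceil,\qquad t:=4(qh+2).
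\]
We classify the cells as follows.
\begin{itemize}
\item A cell is \emph{heavy} if its mass exceeds $L$.
\item A child of a heavy cell is an \emph{upper} cell. An upper cell that is not heavy is a \emph{frontier} cell.
\item A child of a cell that is not heavy is a \emph{lower} cell.
\end{itemize}
Masses decrease geometrically. Hence along any path from the root to a leaf,
\begin{equation}\label{eq:geo}
\sum_{C\text{ heavy}}M_C^{-1/4}\le 11L^{-1/4}=\frac{\delta}{4q},
\qquad
\sum_{C\text{ heavy}}M_C^{-1/2}\le 6L^{-1/2}.
\end{equation}
Such a path contains at most $h$ cells with mass in $(1,L]$. It therefore contains at most $h$ lower cells, and it contains at most one frontier cell.

The algorithm has four steps.
\begin{enumerate}
\item Delete flow so that every type in an upper cell is either unused or heavily used.
\item Choose at most one flow path for each demand.
\item Reroute the through pieces of the chosen paths from the heavy cells down to the frontier.
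\item Route the through pieces in frontier and lower cells by integral flows.
\end{enumerate}

\paragraph{Step 1: deleting small types.}
For a cell $D$ and a type $\tau$, let $F_D(\tau)$ be the total flow on the paths that have a through $D$-piece of type $\tau$. Suppose some upper cell $D$, with parent $C$, has a type $\tau$ with $0<F_D(\tau)<M_C^{1/2}$. Delete all flow paths counted by $F_D(\tau)$, update the values $F$, and repeat.

Each pair $(D,\tau)$ is treated at most once. By \eqref{eq:geo}, the deleted flow is at most
\[
\sum_{C\text{ heavy}}4b^2M_C^{1/2}
=4b^2\sum_v m(v)\sum_{C\text{ heavy}:\,v\in U_C}M_C^{-1/2}
\le 48\,b^2L^{-1/2}Z\le\frac{\delta}{4}Z .
\]
The last inequality uses $b\le3q$ and $L^{1/2}=1936q^2/\delta^2$.

From here on, ``flow path'' and $F_D$ refer to the surviving flow. For every upper cell $D$ with parent $C$ we have
\begin{equation}\label{eq:large}
F_D(\tau)=0\quad\text{or}\quad F_D(\tau)\ge M_C^{1/2}.
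\end{equation}
Let $\Phi_D(\tau)\le F_D(\tau)$ be the total flow on the paths whose $D$-piece of type $\tau$ is fresh.

\paragraph{Step 2: choosing paths.}
For a non-leaf cell $C$, set $t_C:=M_C^{1/4}$ if $C$ is heavy, and $t_C:=t$ otherwise. We apply Lemma~\ref{lem:round} with one group for each demand. The options of a demand are its flow paths $P$, with $y_P=x_P$ and $g_P=1$. There is also one empty option, which takes the remaining weight and has a zero column and $g=0$. The matrix has two kinds of rows.
\begin{itemize}
\item For each cell $D$ with parent $C$ and each type $\tau$, there is a row with entry $1/t_C$ for every path that has a fresh $D$-piece of type $\tau$.
\item For each leaf or frontier cell $D$, there is a row with entry $1/t$ for every path that has an end in $U_D$.
\end{itemize}

We check the column sum of a path $P$. Let $v$ be one of its two ends. The cells with $v$ in their interior form a chain. In each non-leaf cell $C$ of this chain, the terminal piece containing $v$ gives rise to at most $q$ fresh pieces in the children of $C$. Every fresh piece of $P$ arises in this way from one of the two ends. The chain also contains at most one leaf and at most one frontier cell. By \eqref{eq:geo}, the column sum is at most
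\[
2\Big(q\cdot\frac{\delta}{4q}+\frac{qh+2}{t}\Big)=\frac{\delta}{2}+\frac12\le1 .
\]

The lemma yields at least $(1-\delta/4)Z$ \emph{chosen} paths, for distinct demands. Let $\Phi^*_D(\tau)$ be the number of chosen paths with a fresh $D$-piece of type $\tau$. For every cell $D$ with parent $C$,
\begin{equation}\label{eq:fresh}
\Phi^*_D(\tau)\le\Phi_D(\tau)+2t_C .
\end{equation}
For every leaf or frontier cell $D$,
\begin{equation}\label{eq:ends}
\text{at most } M_D+2t \text{ chosen paths have an end in } U_D .
\end{equation}

The chosen paths may overlap heavily, and we keep only part of each. In the decomposition $(\ast)$ of a chosen path, retain the terminal pieces in leaf cells. Replace each fresh $D$-piece of type $(u,v)$ by a \emph{request} of type $(u,v)$ in $D$. A request is a gap that must be filled by a walk from $u$ to $v$. Once all requests are filled, each chosen demand has a walk from its source to its sink.

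\paragraph{Step 3: moving requests to the frontier.}
We process the heavy cells from the root downwards. Each request in a heavy cell is replaced by a sequence of requests in its children. Let $N_D(\tau)$ be the number of requests of type $\tau$ in an upper cell $D$ after its parent has been processed. Define
\[
\rho_D:=1+4\sum_{C\text{ proper ancestor of }D}M_C^{-1/4}.
\]
All proper ancestors of an upper cell are heavy, so $\rho_D\le1+\delta$ by \eqref{eq:geo}.

\begin{lemma}\label{lem:push}
The replacements can be made so that $N_D(\tau)\le\rho_DF_D(\tau)$ for every upper cell $D$ and every type $\tau$.
\end{lemma}

\begin{proof}
The root has no types and no requests, and we give it $\rho=1$. Let $C$ be a heavy cell that satisfies the inequality. We apply Lemma~\ref{lem:round} with $g=0$ and one group for each request in $C$.

Consider a request of type $\tau$. The inequality implies $F_C(\tau)>0$. The request has one option for each flow path $P$ with a through $C$-piece of type $\tau$. The option is that piece, and its weight is $x_P/F_C(\tau)$.

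There is one row for each child $D$ of $C$ and each type $\sigma$ of $D$. Its entry is $1/q$ for the options that contain a $D$-piece of type $\sigma$. By Lemma~\ref{lem:pieces} the column sums are at most $1$.

The selected option of a request is a concatenation of through pieces in the children of $C$. Replace the request by the corresponding sequence of requests. We now count the requests of type $\sigma$ in a child $D$.

Summed over all requests in $C$, the weight on the type-$\tau$ piece of a flow path $P$ is $x_PN_C(\tau)/F_C(\tau)\le\rho_Cx_P$. The flow paths with an inherited $D$-piece of type $\sigma$ carry $F_D(\sigma)-\Phi_D(\sigma)$ units. Hence the row $(D,\sigma)$ has fractional value at most $\rho_C(F_D(\sigma)-\Phi_D(\sigma))/q$. The replacements therefore create at most
\[
\rho_C\big(F_D(\sigma)-\Phi_D(\sigma)\big)+2q
\]
requests of type $\sigma$ in $D$. Add the requests from Step 2, which are bounded by \eqref{eq:fresh}. Since $\rho_C\ge1$ and $q\le L^{1/4}\le M_C^{1/4}$, we get
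\[
N_D(\sigma)\le\rho_CF_D(\sigma)+4M_C^{1/4}.
\]

Every request comes from a piece of a flow path. So if $F_D(\sigma)=0$, then $N_D(\sigma)=0$. Otherwise \eqref{eq:large} gives $4M_C^{1/4}\le4M_C^{-1/4}F_D(\sigma)$. In both cases $N_D(\sigma)\le\rho_DF_D(\sigma)$.
\end{proof}

\paragraph{Step 4: filling the requests.}
All remaining requests lie in frontier cells and lower cells. We fill them cell by cell.

Let $D$ be a frontier cell. Let $f_D(a)$ be the flow on the paths that use the arc $a$ within a through $D$-piece. For each type $\tau$ with a request, scale the flow on the through $D$-pieces of type $\tau$ by $N_D(\tau)/F_D(\tau)\le1+\delta$. Lemma~\ref{lem:flow} then fills all requests in $D$ with load at most
\begin{equation}\label{eq:frontier}
(1+\delta)f_D(a)+b .
\end{equation}

Let $D$ be a lower cell. Its requests are exactly the $\Phi_D^*(\tau)$ requests made in Step 2. Let $\varphi_{D,\tau}(a)$ be the flow on the paths that use $a$ within a fresh $D$-piece of type $\tau$, and let $\varphi_D(a):=\sum_\tau\varphi_{D,\tau}(a)$. If $\tau$ has a request then $\Phi_D(\tau)>0$, and we scale the flow on these pieces by $\Phi^*_D(\tau)/\Phi_D(\tau)$. By \eqref{eq:fresh} and $\varphi_{D,\tau}(a)\le\Phi_D(\tau)$, the scaled flow on $a$ is at most $\varphi_{D,\tau}(a)+2t$. There are at most $b^2$ types. Lemma~\ref{lem:flow} fills all requests in $D$ with load at most
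\begin{equation}\label{eq:lowercell}
\varphi_D(a)+2tb^2+b .
\end{equation}

Finally, by \eqref{eq:ends}, the retained terminal pieces in a leaf cell have load at most $1+2t$. Each chosen demand now has a walk, which we shorten to a path.

\paragraph{Proof of Proposition~\ref{prop:main}:}
The number of routed demands was bounded in Step 2. Fix an arc $a$. The cells whose arc set contains $a$ form a path from the root to a leaf.

Consider a flow path through $a$, and follow its piece containing $a$ down this sequence of cells. By Lemma~\ref{lem:pieces}, once the piece is a through piece it remains one, and it is fresh only in the first cell where it is a through piece. So the flow path contributes to at most one of the terms $f_D(a)$, for the frontier cell, and $\varphi_D(a)$, for the lower cells. These terms therefore sum to at most $x(a)$.

By \eqref{eq:frontier} and \eqref{eq:lowercell}, the load of $a$ is at most
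\[
(1+\delta)x(a)+b+h(2tb^2+b)+2t+1=(1+\delta)x(a)+O(w^3h^2),
\]
and $h=O(\log(w/\delta))$.

There are $O(Z+1)$ cells, each with $O(b^2Z)$ requests, so every step takes polynomial time. The constants in \eqref{eq:geo} leave room to round each $t_C$ down to an integer. \qed

\paragraph{Proof of Theorem~\ref{thm:main}:}
Apply Proposition~\ref{prop:main} to $(1-\delta)x$ with $\delta=\eps/2$. We have $(1+\delta)(1-\delta)\le1$ and $(1-\delta/4)(1-\delta)\ge1-\eps$. \qed

\paragraph{Proof of Corollary~\ref{cor:large}:}
Let $\Delta$ be the additive term of Theorem~\ref{thm:main} for $\eps=1/\mu$. We may assume $\Delta<\mu$, since otherwise there is nothing to prove. Apply the theorem to $(1-\Delta/\mu)x$. The load of $a$ is at most $(1-\Delta/\mu)c(a)+\Delta\le c(a)$, and at least $(1-(\Delta+1)/\mu)Z$ demands are routed.

For an undirected graph, replace each edge by two opposite arcs and orient each flow path from $s_i$ to $t_i$. The additive error on an edge is then at most $2\Delta$. For node capacities, replace each node $v$ by an arc $v^-v^+$, where $v^-$ receives the arcs entering $v$ and $v^+$ sends those leaving it. The new digraph has treewidth at most $2w+1$. In both cases we scale as above. \qed

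\paragraph{Proof of Theorem~\ref{thm:linear}:}
Run the algorithm on $x/2$ with $\delta=1/2$. Then $L$ and $t$ are both $O(w^4)$. If the root is not heavy, then $Z=O(w^4)$ and a single flow path is enough.

Otherwise every arc lies in exactly one frontier cell. After Step 2, say that two chosen paths conflict if both have an end in the interior of the same frontier cell. By \eqref{eq:ends}, each chosen path conflicts with at most $2(L+2t)$ others. Greedily keep $\Omega(Z/w^4)$ paths with no conflicts. Inequality \eqref{eq:fresh} remains true.

Now stop the decomposition $(\ast)$ at the frontier. That is, retain the terminal pieces in frontier cells, and make requests only for fresh pieces in upper cells. Step 3 is unchanged. The retained pieces have load at most $1$, and \eqref{eq:frontier} bounds the remaining load by $\frac32\cdot\frac12x(a)+b$. The total is at most $x(a)+6w+7$. \qed

\begin{remark}
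Suppose the demands have profits in $[1,W]$. Use the profits as the objective $g$ in Step 2, and take $\delta=\eps/(2W)$. Step 1 then loses at most a $W\delta/4$ fraction of the profit. Hence Theorem~\ref{thm:main} holds for the weighted problem with additive term $O(w^3\log^2(wW/\eps))$.
\end{remark}

\section{Lower Bounds}

\subsection{Proof of Theorem~\ref{thm:lower}(a) and (b)}

We use a digraph form of the nested-interval examples known from machine minimization \cite{CN}. Fix $k\ge2$. Each digraph $H_\ell$ has a distinguished directed path, its \emph{main line}. The digraph $H_0$ is a single arc.

To build $H_\ell$, take $k$ copies of $H_{\ell-1}$, where the main line of copy $j$ runs from $\alpha_j$ to $\omega_j$. Add the arcs $\omega_j\alpha_{j+1}$ for $j<k$, which join these lines into the new main line. Add a source $s$, a sink $s'$, all arcs $s\alpha_j$ and $\omega_js'$, and the demand $(s,s')$. The demands of the copies are kept.

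The digraph $H_\ell$ is acyclic. It has a tree decomposition of width at most $4$ in which some bag contains both ends of the main line. To see this, arrange the bags $\{s,s',\omega_k,\alpha_j,\omega_j\}$ and $\{s,s',\omega_k,\omega_j,\alpha_{j+1}\}$ in a path, and attach the decompositions of the copies.

Every path from $s$ to $s'$ contains the whole main line of at least one copy, since the other sinks are dead ends. In the fractional solution for $H_d$, each demand sends $1/k$ along the main line of each of its $k$ copies. All demands are fully served, and $x(a)\le d/k$ for every arc. We take all capacities to be $\lceil d/k\rceil$.

For (a), take $d=k$ and $\eps=k^{-k}$. There are fewer than $k^k$ demands, so a routing of a $1-\eps$ fraction of them must contain them all. Start at the top, and repeatedly descend into a copy whose main line is contained in the path of the current demand. We reach an arc of load at least $k$, whereas $x(a)\le1$. The additive term is thus at least $k-1=\Omega(\log(1/\eps)/\log\log(1/\eps))$.

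For (b), take $k=2$. Give the top demand of each copy of $H_\ell$ the profit $2^{\ell-d}$. Each level has total profit $1$, so the fractional profit is $d$. Consider a routing with loads at most $d/2+\Delta$, where $\Delta\ge1$. For each demand designate one of its two copies. If the demand is routed, designate a copy whose main line it uses.

Descend from the top, choosing a uniformly random copy at each level. Let $Y$ be the number of steps into a designated copy, and let $R$ be the number of unrouted demands met on the way. Then $Y$ is binomial with parameters $d$ and $1/2$, and $\mathbb{E}R$ is the profit lost by the routing. The arc that we reach has load at least $Y-R$. Hence
\[
\mathbb{E}R\ \ge\ \mathbb{E}\max\{Y-d/2,0\}-\Delta\ \ge\ \gamma\sqrt d-\Delta
\]
for an absolute constant $\gamma>0$. With $d=\lceil(2\Delta/\gamma)^2\rceil$, the lost fraction of the profit is $\Omega(1/\Delta)$. \qed

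\subsection{Proof of Theorem~\ref{thm:lower}(c)}

We realize the graphs of Burling \cite{Bu}, with the weights of Walczak \cite{Wa}, as conflicts between demands. The description by rooted trees follows Pournajafi and Trotignon \cite{PT}.

\paragraph{The trees:}
Each node of a rooted tree $T_k$ is \emph{plain} or \emph{marked}. A marked node $v$ has a profit. It may also have a \emph{guide}, which is a plain sibling of $v$, and a \emph{target}, which is a descendant of the guide. We then say that $v$ \emph{crosses} every marked node on the tree path from its guide to its target, ends included. A set of marked nodes is \emph{stable} if no member crosses another.

The tree $T_1$ is a plain root with one marked child, of profit $1$ and with no guide. Let $\lambda_k$ be the number of leaves of $T_k$. To build $T_{k+1}$, take an \emph{outer} copy of $T_k$ and multiply its profits by $\lambda_k$. Give each outer leaf the following children:
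\begin{itemize}
\item the root of a new \emph{inner} copy of $T_k$;
\item for each leaf $z$ of this inner copy, a marked node $v_z$ of profit $1$, whose guide is the root of the copy and whose target is $z$.
\end{itemize}
Then $\lambda_{k+1}=2\lambda_k^2$. The total profit satisfies $\Pi_{k+1}=2\lambda_k\Pi_k+\lambda_k^2$, and therefore $\Pi_k=\lambda_k(k+1)/2$.

\begin{lemma}[\cite{Wa}]\label{lem:stable}
Every stable set in $T_k$ has profit at most $\lambda_k$.
\end{lemma}

\begin{proof}
Say that a set $I$ \emph{covers} a leaf if it contains that leaf or one of its ancestors. We show by induction that the profit of a stable set $I$ is at most the number of leaves it covers. This is clear for $T_1$.

In $T_{k+1}$, fix an outer leaf $u$, and let $I_u$ be the part of $I$ strictly below $u$. By induction, the profit of $I_u$ is at most the number of leaves that $I_u$ covers. This number is at most $\lambda_k$, because $v_z\in I_u$ only if $I_u$ does not cover $z$.

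Again by induction, the profit of the outer part of $I$ can be paid for by charging $\lambda_k$ to each outer leaf that this part covers. If $u$ is such a leaf, then its charge and the profit of $I_u$ add up to at most $2\lambda_k$, and all $2\lambda_k$ leaves below $u$ are covered.
\end{proof}

\paragraph{The digraph:}
For each node $u$ of $T_k$, create nodes $u^-$ and $u^+$. Add an arc $u^+y^-$ for each child $y$ of $u$. If $u$ is plain, add the arc $u^-u^+$.

If $u$ is marked, create a directed path $R_u$ that starts at a new source $s_u$. For each node $v$ that crosses $u$, the path $R_u$ contains an arc $e_{u,v}$. These arcs are pairwise node-disjoint and avoid the two ends of $R_u$. Add an arc from $u^-$ to the tail of $e_{u,v}$, and an arc from the head of $e_{u,v}$ to $u^+$.

The marked node $u$ defines a demand with source $s_u$ and the profit of $u$. If $u$ has guide $y$ and target $z$, add an arc from the last node of $R_u$ to $y^-$, and let the sink of the demand be $z^+$. Otherwise the sink is the last node of $R_u$. The arcs of the paths $R_u$ have capacity $1$. All other arcs have capacity equal to the number of demands; they may be replaced by parallel arcs of unit capacity.

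The digraph is acyclic. For a topological order, list $u^-$, then $R_u$, then $u^+$, and then the subtrees of the children of $u$, with marked children first.

Its treewidth is at most $5$. A node $u$ has at most one plain child $y$, and $y$ is the guide of every child of $u$ that has one. For a marked child $v$, use a path of bags, each consisting of $u^+$, $y^-$, $v^-$, $v^+$ and two consecutive nodes of $R_v$. For $y$ use the bag $\{u^+,y^-,y^+\}$. Attach all of these to a bag $\{u^+,y^-\}$, and attach that bag to a bag of $u$. If $u$ has no plain child, omit $y^-$ and the bag of $y$.

\paragraph{The gap:}
The demand of $v$ has a path that follows $R_v$ and then, if $v$ has a guide, descends the tree from the guide to the target, using $e_{u,v}$ at each marked node $u$. Each arc of capacity $1$ lies on at most two of these paths. Sending $1/2$ along each of them gives fractional profit $\Pi_k/2$.

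Let $W_u$ consist of $u^+$ and all nodes created for proper descendants of $u$. No arc leaves $W_u$, and the sink of the demand of $u$ is not in $W_u$. A path can leave $R_u$ before its end only by moving to $u^+$. So every path for the demand of $u$ contains all of $R_u$.

Now suppose that $v$ crosses $u$. The sink of $v$ is in $W_u$ and its source is not. Every arc entering $W_u$ starts at the head of some arc $e_{u,v'}$, and the only arc entering that head is $e_{u,v'}$. So every path for the demand of $v$ uses an arc of $R_u$.

Thus a routing that respects the capacities corresponds to a stable set. By Lemma~\ref{lem:stable}, the integrality gap is at least $\Pi_k/(2\lambda_k)=(k+1)/4$. Since $|T_{k+1}|\le3|T_k|^2$, the digraph has $n=2^{O(2^k)}$ nodes, and $k=\Omega(\log\log n)$. \qed

\section{Open Problems and Concluding Remarks}\label{sec:open}

With unit capacities, our congestion depends on $w$. Does congestion $2$ give a constant gap in digraphs of bounded treewidth? For the cardinality objective, even congestion $1$ is not ruled out, since the construction for Theorem~\ref{thm:lower}(c) relies on profits. In Theorem~\ref{thm:linear}, the term linear in $w$ comes from Lemma~\ref{lem:flow}, which rounds up to $b$ single-source flows separately.

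Step 1 deletes flow regardless of its profit. We do not know whether the weighted problem has a constant gap with constant congestion in these digraphs. By Theorem~\ref{thm:lower}(b), a weighted analogue of Theorem~\ref{thm:main} would need an additive term $\Omega(1/\eps)$.

Finally, for fixed $w$ the best possible additive term lies between $\log(1/\eps)/\log\log(1/\eps)$ and $\log^2(1/\eps)$, up to constant factors. It would be interesting to determine it.

\end{document}
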